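\documentclass[a4paper]{article}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tk}{\tilde k}

\title{Trade Reduction for Multi-Unit Double Auctions:\\ The Optimal Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MUDA double auction of Segal-Halevi, Hassidim and Aumann (2018) serves traders with decreasing marginal returns. It loses an $O(M\sqrt{\ln k/k})$ fraction of the optimal gain-from-trade, where $k$ is the optimal number of deals and $M$ bounds the number of units per trader. This paper reduces the loss to $O(M\log(2M)/k)$ in every market, and to $O(M/k)$ when $k\ge 3^M$. Every truthful, individually-rational mechanism without deficit loses $\Omega(M/k)$, so the latter bound is optimal. We also give a deterministic mechanism whose loss is at most $M(2M-1)/k$. The mechanisms are prior-free. They are truthful, individually-rational and budget-balanced for every outcome of their random choices, and each has a strongly-budget-balanced variant with the same rate.
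\end{abstract}

\section{Introduction}
A double auction collects reports from the buyers and sellers of a good, and determines the deals and the prices. We would like it to be \emph{truthful} in dominant strategies, \emph{individually-rational} (IR), and \emph{budget-balanced} (BB): it should pass on exactly the units it buys, and never run a deficit. Such a mechanism cannot always maximize the \emph{gain-from-trade} (GFT) \citep{MS83}. Its \emph{competitive ratio} is the fraction of the maximum GFT that it guarantees, in expectation over its own random choices.

For single-unit traders, the trade-reduction mechanism of \citet{McAfee92} gives up at most one of the $k$ efficient deals, so its ratio is $1-1/k$. It is \emph{prior-free}: the guarantee holds for every profile of valuations. For traders with up to $M$ units and decreasing marginal returns (DMR), the best prior-free guarantee we know of is that of MUDA \citep{MUDA}:
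\[
1-O\Big(M\sqrt{\ln k/k}\Big).
\]
MUDA splits the market at random into two halves, and the split alone can cost order $\sqrt k$ deals. One would hope to lose only as many deals as a few traders can make, that is, $O(M)$.

The difficulty is that a multi-unit trader may win some units and lose others. He can then use his losing reports to influence the reduction. Our first mechanism removes this influence by counting traders rather than units.

\begin{framed}
\noindent\textbf{Count-TR.} Pair the $r$-th highest bid with the $r$-th lowest ask. Carry out this deal if the asks lying between the two, including the paired ask, come from at least $2M$ \emph{different sellers}. Use threshold prices.
\end{framed}

To improve the dependence on $M$, we let the two sides disagree on the quantity by $O(M)$ units. The leftover is sold to a few buyers, the \emph{underwriters}, who are chosen so that they cannot influence its size. In \emph{Lot-TR} an underwriter buys an indivisible lot. In \emph{Unit-TR} he buys one additional unit.

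\begin{theorem}\label{thm:strategic}
Count-TR, Lot-TR and Unit-TR are prior-free. For every outcome of their random choices they are truthful, IR and BB. Count-TR is deterministic.
\end{theorem}

\begin{theorem}\label{thm:ratio}
With DMR traders, the competitive ratio is at least:
\begin{itemize}
\item[(a)] $1-M(2M-1)/k$ for Count-TR;
\item[(b)] $1-O(M\log(2M)/k)$ for Lot-TR;
\item[(c)] $1-O(M/k)$ for Unit-TR, whenever $k\ge 3^M$.
\end{itemize}
The constants in $O(\cdot)$ are absolute.
\end{theorem}

\begin{theorem}\label{thm:negative}
Let $k$ be a positive multiple of $M$. No truthful, IR and BB mechanism has ratio $1-M/(6k)$ on all markets with $k$ efficient deals. This is so even if truthfulness, IR and the absence of a deficit are required only in expectation.
\end{theorem}

Theorem \ref{thm:strategic} is proved in Section \ref{sec:strategic}, and the other two in Section \ref{sec:ratio}. Together they show that the optimal loss is $\Theta(M/k)$ in large markets. For $k<3^M$ a gap of a factor $O(\log(2M))$ remains, and we have not closed it.

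Like the Vickrey variant of MUDA, our mechanisms may leave money with the market-maker, and this money counts towards the GFT. A standard device makes them \emph{strongly} budget-balanced (SBB), so that the traders receive the entire GFT.

\begin{corollary}\label{cor:sbb}
Each of the three mechanisms has a randomized variant that is truthful, IR and SBB for every outcome of its random choices, with a loss of the same order as in Theorem \ref{thm:ratio}.
\end{corollary}

The device is to exclude one random trader and give him the surplus. It is described by \citet{MUDA}, who warn that it may attract participants with no interest in trading; their Lottery variant avoids it. Another difference is that our mechanisms take the bound $M$ as an input, while MUDA does not.

\subsection{Related Work}
Besides MUDA, the closest work is the double clock auction of \citet{LM21}. It is truthful and deficit-free for multi-unit traders, but its asymptotic efficiency rests on a statistical model of the valuations. \citet{BD14} obtain a constant prior-free ratio. \citet{MIDA} extend random halving to several goods, again with a square-root rate, and \citet{KY17} treat multi-unit traders with one-dimensional signals. Recent work on multi-dimensional GFT, such as \citet{BCWWX26}, concerns constant factors in Bayesian models.

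We borrow several ideas. For $M=1$, Count-TR is the Seller Trade Reduction variant of McAfee's mechanism \citep{BGG20}. Making trade conditional on enough competition is the principle of \citet{GGP07} for single-valued traders. The shift of the supply curve in Lot-TR is a form of the padding of \citet{Chu09}. Unit-TR computes each trader's quota from the reports of the others, as in the consensus estimates of \citet{GH03}, and uses a distance to instability in the spirit of \citet{DL09}. Theorem \ref{thm:negative} is an information-rent argument of the Myerson--Satterthwaite type.

\section{Model}
\paragraph{Agents and valuations.}
There is one good, and utilities are quasi-linear. Buyer $i$ has marginal values, or \emph{bids}, $b_{i,1}\ge\dots\ge b_{i,M}\ge0$. He values $t$ units at $v_i(t)=b_{i,1}+\dots+b_{i,t}$. Seller $j$ holds $M_j\le M$ units, and his marginal costs of selling them, or \emph{asks}, are $0\le s_{j,1}\le\dots\le s_{j,M_j}$.

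Every bid and ask carries its own fixed label, and equal numbers are compared by their labels. The order of the labels agrees with the displayed order of each trader's units, and puts a bid above an equal ask. All comparisons and intervals refer to this refined order.

Let $\beta_1>\beta_2>\cdots$ be the bids and $\sigma_1<\sigma_2<\cdots$ the asks. The index is called the \emph{rank}. Missing bids are $-\infty$ and missing asks are $+\infty$. Then $k$ is the number of ranks with $\beta_r>\sigma_r$. The maximum GFT is $\OPT=\sum_{r\le k}g_r$, where $g_r=\beta_r-\sigma_r$ is non-increasing. An outcome is \emph{materially-balanced} if the numbers of units bought and sold are equal.

\paragraph{Adjusted bids.}
Our mechanisms may lower some bids, without looking at the asks. Denote the \emph{adjusted} bids by $\tb_1\ge\tb_2\ge\cdots$, and let $\tk\le k$ be the number of ranks with $\tb_r>\sigma_r$. Let $S(x)$ be the number of asks below $x$, and let
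\[
Z(x)=\#\{r:\tb_r>x\}-S(x)
\]
be the excess demand. It is non-increasing in $x$.

Deal $r$ is \emph{$N$-safe} if the asks in $[\sigma_r,\tb_r)$ belong to at least $N$ different sellers. These intervals shrink as $r$ grows, so the $N$-safe deals are $1,\dots,Q_0$ for some $Q_0$. The $r$-th interval contains $\sigma_r,\dots,\sigma_{\tk}$, and any $(N-1)M+1$ asks have at least $N$ owners. Hence
\begin{equation}\label{eq:safe}
\tk-(N-1)M\le Q_0\le\tk,\qquad\text{and}\qquad Z(\tb_r)\le -N\ \text{ for all } r\le Q_0 .
\end{equation}

\paragraph{Prices.}
The \emph{threshold price} of a winning bid is the infimum of the values with which that bid could win, given the reports of the other traders. For an ask it is the supremum. All payments are threshold prices, except those for the lots in Lot-TR.

\section{Mechanism Details}
\subsection{Count-TR}
No bid is adjusted. The $2M$-safe deals are carried out.

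\begin{example}
Let $M=2$. Five sellers have asks $(1,2),(3,4),\dots,(9,10)$, and five buyers have bids $(20,20)$, so $k=10$. The asks $r,\dots,10$ have at least four owners exactly when $r\le4$. So the first two sellers sell both their units, at the threshold price 6 per unit. Exactly $M(2M-1)=6$ deals are lost. \qed
\end{example}

\subsection{Lot-TR}
Let $L=\lceil\log_2(2M)\rceil$, so $2M\le 2^L<4M$. Order the buyers uniformly at random and divide them into \emph{stages} $a=0,1,\dots$. Stage $a$ consists of $2^a$ \emph{candidates} followed by $2^a$ \emph{guards}; the last stage may be incomplete. Each stage has a \emph{cap} $h_a$, starting with $h_0=-\infty$.

\paragraph{Step 1: Lots.}
Each stage has $L$ initially empty \emph{teams}, numbered $\ell=0,\dots,L-1$. Every member of a team has a lot, with a size and a value. The \emph{quote} of team $\ell$ is the highest $w$ such that its lots of value at least $w$ have total size at least $2^{\ell+1}$. If there is no such $w$, the quote is $-\infty$.

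Each candidate $i$ in turn joins the team $\ell$ with the lowest current quote, with ties broken by index. Let $\ell'=\ell$ with probability $1/2$; otherwise draw $\ell'$ uniformly from $\{0,\dots,\ell\}$. (These draws are made in advance, for every buyer and every $\ell$.) The lot of $i$ has size $t=\min(2^{\ell'},M)$ and value $v_i(t)/t$. This value carries the label of $b_{i,1}$.

\paragraph{Step 2: Caps.}
Let $h'$ be the lowest quote after all candidates of stage $a$ have joined. The stage is \emph{valid} if it is complete, $h'>h_a$, and its guards have at least $M$ bids above $h_a$ in total. In this case $h_{a+1}=h'$, and the candidates with lot value strictly above $h'$ are the \emph{underwriters} of the stage. Otherwise $h_{a+1}=h_a$.

\paragraph{Step 3: Trade.}
Every bid $b$ of a buyer in stage $a$ is adjusted to $\min(b,h_a)$. Among equal adjusted bids, later buyers rank first, and each buyer's units keep their order. The $\tk$ lowest asks win. The adjusted bid of rank $r$ wins if $\tb_r>\sigma_{r+2M-1}$. This leaves $R$ units unsold, where $0\le R\le 2M-1$.

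\paragraph{Step 4: Leftover.}
Let $A_a$ be the number of original bids above $h_a$ made by buyers who come after the candidates of stage $a$. The stage is \emph{priced out} if $A_a\ge S(h_a)$. Take the last stage $a$ that is both valid and priced out. Choose underwriters of this stage whose lot sizes sum to $R$, by a fixed rule that looks only at identities and sizes. Sell them their lots at $h_{a+1}$ per unit.

\subsection{Unit-TR}
Let $K=28M$, $N=(K+2)M$, $\Delta=NM$ and $\gamma=1/(2M^5)$.

\paragraph{Step 1: Marks.}
Each buyer independently joins the \emph{pool} with probability $\gamma$. The other buyers are \emph{ordinary}. For each pool buyer we mark bid number $M$. We go on to mark his bids $M-1,M-2,\dots$ as long as a fair coin shows heads and bids remain. Let $c_j$ denote the highest marked bid of pool buyer $j$.

\paragraph{Step 2: Adjustment.}
A marked bid $b$ is lowered to $\pi(b)$, the highest marked bid $y$ such that the marked bids in $[y,b]$ have $K+1$ different owners. If there is no such $y$, then $b$ is withdrawn. Equal adjusted bids keep their original order. Unmarked bids are unchanged.

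For a point $x$, let $H(x)$ be the lowest marked bid such that the marked bids in $(x,H(x)]$ have $K+1$ owners, or $\infty$ if there is none. For a marked bid $b$,
\begin{equation}\label{eq:hidden}
\pi(b)>x\iff b\ge H(x).
\end{equation}
The marked bids in $(x,H(x))$ are \emph{hidden at $x$}. They are exactly the bids that are above $x$ before the adjustment but not after it. They have at most $K$ owners, so there are at most $KM$ of them.

\paragraph{Step 3: Target.}
The adjusted pool bids cut the line into open intervals, called \emph{cells}. By \eqref{eq:hidden}, $H(x)$ has a constant value $H$ on each cell. If $H<\infty$ and the upper end of the cell is $h$, then the \emph{underwriters} of the cell are the pool buyers with $h<c_j<H$. A cell is \emph{covered} if $H<\infty$ and it has at least $6M$ underwriters.

Let $u_I$ be the number of adjusted bids above cell $I$, and $\bar u_I$ the number above it or in it. For the lowest cell put $\bar u_I=\infty$. Define the \emph{depth} and the \emph{target} by
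\[
d=\max\big(\{0\}\cup\{\min(\tk-u_I,\ \bar u_I-\tk): I\text{ covered}\}\big),
\qquad T=\tk-\max(0,\,3\Delta-d).
\]
At most one cell gives a positive minimum; we call it the \emph{active} cell.

\paragraph{Step 4: Trade.}
Let $T_{-i}$ be the target in the market without trader $i$. The \emph{quota} of $i$ is $T_{-i}-M$ for a seller, $T_{-i}-4M$ for an ordinary buyer, and $0$ for a pool buyer. An ask or adjusted bid of rank $r$ wins if deal $r$ is $N$-safe or $r$ is at most its owner's quota. If $R$ units are left over, then the first $R$ underwriters $j$ of the active cell, in a fixed order, also win with their bids $c_j$.

\section{Strategic Properties}\label{sec:strategic}
This section proves Theorem \ref{thm:strategic}. No mechanism uses a prior. Throughout the section the random choices are fixed.

\begin{lemma}\label{lem:threshold}
Fix the reports of all traders but one. Suppose that his winning units always form an initial segment, and that for every $t$, whether his $t$-th bid (ask) wins depends only on that bid (ask), monotonically. Then under threshold prices, reporting truthfully is optimal for him and gives a non-negative gain.
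\end{lemma}
\begin{proof}
The price of each unit is independent of his report. The truthful report wins every unit with a positive gain at its price, and no unit with a negative gain.
\end{proof}

Call $y$ a \emph{ceiling} if $Z(y)\le -M$ at the submitted profile.

\begin{lemma}\label{lem:ceiling}
In all three mechanisms, no seller receives more than a ceiling for any unit.
\end{lemma}
\begin{proof}
At every profile, winning asks have rank at most $\tk$ (for Unit-TR, see \eqref{eq:quota} below). Suppose that under some report of a seller, his ask $z$ wins with rank $r$. Then at least $r$ adjusted bids are above $z$, and at most $r-1$ asks of other sellers are below $z$. So at the submitted profile $Z(z)\ge r-(r-1+M)>-M$, and $z$ is below every ceiling.
\end{proof}

For each mechanism we prove material balance, truthfulness, IR, and the following property, which with material balance rules out a deficit:
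\begin{equation}\label{eq:prices}
\text{every unit price paid by a buyer is at least every unit price paid to a seller.}
\end{equation}
For threshold prices it suffices to show that every bid with which a buyer could win is at least some ceiling.

\subsection{Count-TR}
Material balance is immediate. The rank of a trader's $t$-th unit is $t$ plus the number of better reports by others on his side. So it does not depend on his other units. A seller's ask $z$ of rank $r$ wins exactly when at least $2M-1$ \emph{other} sellers have an ask in $(z,\beta_r)$. A buyer's bid $b$ of rank $r$ wins exactly when at least $2M$ sellers have an ask in $[\sigma_r,b)$. Lowering $z$ or raising $b$ only widens these intervals, so Lemma \ref{lem:threshold} applies.

If $b$ wins under some report of its owner, then $Z(b)\le-2M$ under that report, by \eqref{eq:safe}. His report changes $Z(b)$ by at most $M$. So $b$ is a ceiling.

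\subsection{Lot-TR}
\paragraph{Material balance.}
If no stage is valid, all caps are $-\infty$ and nothing is traded. Otherwise the first valid stage has cap $-\infty$ and is priced out, so Step 4 finds a stage.

In team $\ell$ of a valid stage, every lot has size at most $2^\ell$, and at most one lot has value exactly $h'$. So the team's underwriters have total size at least $2^\ell$. List the underwriters' lots by team. The teams before $\ell$ contribute at least $2^\ell-1$, so each lot exceeds the sum of its predecessors by at most 1. By induction along the list, every integer up to the total size is a subset sum. The total is at least $2^L-1\ge R$.

\paragraph{Truthfulness and IR.}
An ask $z$ of rank $r$ wins when $z<\tb_r$, so Lemma \ref{lem:threshold} applies to the sellers.

Consider a buyer $i$ in stage $a$, and a bid of his with adjusted value $y\le h_a$. His cap, and the adjusted bids of earlier buyers, do not depend on his report. Later buyers have caps at least $h_a$ and win ties against him. So a later buyer's bid ranks ahead of $y$ exactly when its \emph{original} value is above $y$. Hence the rank of each bid of $i$ depends only on that bid, monotonically. The same is then true of its winning in Step 3.

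Whether a stage is priced out does not depend on the reports of its candidates. So if $i$ is a guard, or a candidate in a stage that is not priced out, he can never get a lot, and Lemma \ref{lem:threshold} applies.

Now let $i$ be a candidate in a priced-out stage $a$. The bids counted by $A_a$ occupy the first $A_a$ ranks. All other adjusted bids are at most $h_a<\sigma_{A_a+1}$, so $\tk\le A_a$. Thus $i$ wins nothing in Step 3, and $R$ is determined by the asks and the adjusted bids of the buyers after the candidates.

The size of $i$'s lot does not depend on his report. Suppose he gets the lot at price $h'$, and changes his report so that its value stays above $h'$. Quotes only rise during a stage, so the lowest quote is at most $h'$ throughout. The change affects neither which quotes are at most $h'$ nor their values. By induction, all candidates join the same teams as before. So $h'$, the underwriters, the later stages and $R$ are unchanged, and $i$ gets the lot at the same price.

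Any two reports that get the lot can be changed in this way to a common report, so they pay the same price. Therefore either $i$ can never get the lot, or he gets it exactly when its value exceeds a fixed price. This is truthful and IR.

\paragraph{No deficit.}
Suppose that under some report of buyer $i$, his bid wins in Step 3 with adjusted value $y$ and rank $r$. Then $S(y)\ge r+2M-1$. By the description of ranks above, at most $r-1$ adjusted bids of others exceed $y$, whatever $i$ reports. So $Z(y)\le(r-1+M)-(r+2M-1)=-M$, and $y$ is a ceiling.

The lots are sold at $h=h_{a+1}$. If no stage after $a$ is valid, all adjusted bids are at most $h$, so no ask above $h$ can win. Otherwise, the next valid stage $a'$ has cap $h$ and is not priced out, so $A_{a'}<S(h)$. Every adjusted bid above $h$ is counted in $A_{a'}$. So are at least $M$ bids of the guards of stage $a'$, and these are adjusted to $h$. Hence $Z(h)\le A_{a'}-M-S(h)<-M$, and $h$ is a ceiling.

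\subsection{Unit-TR}
\paragraph{Material balance.}
Removing a seller or an ordinary buyer does not change the cells or their underwriters. It decreases each of $\tk,u_I,\bar u_I$ by an amount between $0$ and $M$. So it changes $d$ by at most $M$, and $T-2M\le T_{-i}\le T+M$. Therefore
\begin{equation}\label{eq:quota}
\text{sellers' quotas lie in }[T-3M,\,T],\qquad
\text{ordinary buyers' quotas lie in }[T-6M,\,T-3M].
\end{equation}
Let $Q_0$ be the number of $N$-safe deals. If $T\le Q_0$, exactly these deals are made. If $T>Q_0$, then $T>\tk-\Delta$ by \eqref{eq:safe}, so $d>2\Delta$. Thus there is an active cell $I$, and
\begin{equation}\label{eq:deep}
u_I<\tk-2\Delta<Q_0\le\tk<\bar u_I-2\Delta .
\end{equation}
All bids with ranks in $(Q_0,\tk]$ lie in $I$, so they are ordinary. The number of winning asks is between $\max(Q_0,T-3M)$ and $T$. The number of bids that win by safety or quota is between $T-6M$ and $\max(Q_0,T-3M)$. So $0\le R\le 6M$, and there are enough underwriters. Their bids $c_j$ are hidden in $I$, so they have not already won.

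\paragraph{Truthfulness and IR.}
Sellers and ordinary buyers affect neither their own quotas nor the adjustment of other bids. So the argument for Count-TR applies to them.

Consider a pool buyer $j$. If his bid $b$ is marked, then $\pi(b)$ is the highest $y$ such that $K$ other buyers have marked bids in $[y,b]$. As $\pi$ is monotone, the bids of others that rank ahead of it are the marked bids above $b$ and the unmarked bids above $\pi(b)$. If $b$ is unmarked, all marked bids of $j$ are below it, so they do not affect which bids are hidden at $b$. In both cases the adjusted value and the rank depend only on $b$, monotonically. So does winning by safety. It remains to examine the bid $c_j$, which may also win a leftover unit.

\begin{lemma}\label{lem:stable}
If $c_j$ wins a leftover unit, then this bid wins under every report of $j$ in which it is at least as high.
\end{lemma}
\begin{proof}
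Let $I$ be the active cell, with $h$ and $H$ as in Step 3, and fix $x\in I$. Let $F$ be the set of the $K$ owners of bids hidden at $x$; it contains $j$. The ends of $I$ can be described as follows.
\begin{itemize}
\item The upper end $h$ is the smaller of $\pi(H)$ and the lowest unmarked pool bid above $x$. Here $\pi(H)$ is the minimum, over the members of $F$, of their highest hidden bid.
\item The lower end, if any, is the highest pool bid below $x$ that is not a marked bid of a member of $F$. (Apply the definition of $\pi$ to the highest hidden bid.)
\end{itemize}
Let $c'_j\ge c_j$ be the new bid.

Suppose first that $c'_j<H$. Then $H(x)$ and $F$ are unchanged. Buyer $j$ enters the first description only through numbers above $h$, and does not enter the second. So $I$ is still a cell, with the same $u_I$, $\bar u_I$ and underwriters, and the bids in it keep their ranks. By \eqref{eq:deep}, the ranks $Q_0$ and $\tk$ lie strictly between $u_I$ and $\bar u_I$. The same holds for $\tk$ after removing any one seller or ordinary buyer. Each of these numbers is the last rank satisfying a monotone condition, so it is determined by the bids in $I$, their ranks and the asks. Hence $Q_0$, all quotas and $R$ are unchanged, and $j$ again gets a leftover unit.

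Suppose now that $c'_j>H$. The other members of $F$ and the owner of $H$ have marked bids in $[h,H]$, so $\pi(c'_j)\ge h$. One buyer changes the number of original bids above a point by at most $M$, and the number of hidden bids by at most $KM$. So the new rank $r$ of this bid satisfies $r\le u_I+(K+1)M<\tk-\Delta$, where $u_I$ and $\tk$ refer to the old profile. The asks $\sigma_r,\dots,\sigma_{\tk}$ are below $h$, and there are more than $NM$ of them. So deal $r$ is $N$-safe.
\end{proof}

Thus the winning of $c_j$ also depends only on $c_j$, monotonically. When it wins a leftover unit, the earlier bids of $j$ are unmarked and above $h$. Their ranks are at most $u_I<Q_0$, so they win too. Hence Lemma \ref{lem:threshold} applies.

\paragraph{No deficit.}
A pool buyer changes $Z$ at any point by at most $(K+1)M=N-M$, and an ordinary buyer by at most $M$. Consider a report under which a bid wins, and evaluate $Z$ under that report. If the bid wins by safety, its adjusted value $y$ has $Z(y)\le-N$. If it wins a leftover unit, it is above $h$, and $Z(h)\le u_I-\tk\le-N$. If it wins by quota, its owner is ordinary and its rank is at most $\tk-3M$, so $Z(y)\le-3M$. In every case the bid is at least a ceiling of the submitted profile. This completes the proof of Theorem \ref{thm:strategic}. \qed

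\section{Competitive-Ratio Analysis}\label{sec:ratio}
We first analyze the three mechanisms, then their SBB variants, and finally prove the impossibility result.

\begin{lemma}\label{lem:gft}
Let $W\subseteq\{1,\dots,k\}$. If the bids with original ranks in $W$ win, and so do the $|W|$ lowest asks, then the GFT is at least $\sum_{r\in W}g_r$.
\end{lemma}
\begin{proof}
These units contribute $\sum_{r\in W}\beta_r-\sum_{r\le|W|}\sigma_r\ge\sum_{r\in W}g_r$. Every other unit or lot bought is worth at least its price, and every other unit sold costs at most its price. By \eqref{eq:prices} and material balance, their total contribution is non-negative.
\end{proof}

\subsection{Count-TR}
By \eqref{eq:safe}, at least the first $k-M(2M-1)$ deals are made. Since $g_r$ is non-increasing, Theorem \ref{thm:ratio}(a) follows. \qed

\subsection{Lot-TR}
We may assume $k\ge8M$, so the number of buyers is $n\ge k/M\ge8$. Let $x=\beta_{\lceil k/2\rceil}$. Call a bid \emph{high} if it is at least $x$, and a buyer \emph{early} if his cap is below $x$.

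\begin{lemma}\label{lem:early}
Every buyer is early with probability $O(ML/k)$.
\end{lemma}
\begin{proof}
Fix a buyer $i$. The other buyers have $\kappa\ge k/4$ high bids. Buyer $i$ is in stage $0$ with probability $2/n$, and in stage $a+1$ with probability at most $2^{a+2}/n$. Condition on the latter event, and put $m=2^a$. Then $4m-2\le n-1$, so $m\le(n-1)/3$. If $i$ is early, then either stage $a$ ends with some quote below $x$, or its guards have fewer than $M$ high bids.

The candidates of stage $a$ are a uniform ordered sample of $m$ of the other buyers. The number of high bids in the sample has mean at most $\kappa/3$ and variance at most $M\kappa/3$. Call the sample \emph{depleting} if this number exceeds $\kappa/2$. By Chebyshev's inequality this has probability at most $12M/\kappa$.

Give each candidate a score. If he joins team $\ell$ with a lot of size $t$, and has at least $t$ high bids, he scores $t(M2^{-\ell}+L)$. Otherwise he scores $0$. The score has two properties.

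First, a candidate with $q\ge1$ high bids has expected score at least $q/4$, in any team. If $q\ge\min(2^\ell,M)$, then with probability at least $1/2$ we have $\ell'=\ell$, and he scores at least $M/2$. Otherwise, with probability at least $1/(2L)$ we have $\ell'=\lfloor\log_2q\rfloor$, and he scores at least $qL/2$.

Second, as long as some quote is below $x$, candidates join only teams whose quote is below $x$. A lot with a positive score has value at least $x$, so such lots have total size at most $3\cdot2^\ell$ in team $\ell$. The total score is then at most
\[
\sum_{\ell<L}3(M+2^\ell L)\le B:=15ML .
\]

Let $\mathcal E_s$ be the event that, after $s$ candidates, some quote is below $x$ and at most $\kappa/2$ high bids have been sampled. These events decrease with $s$. Given any history in $\mathcal E_s$, the next score $X\in[0,B]$ has mean at least $\kappa/(8n)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the conditional mean of $e^{-X/B}$ is at most $e^{-\lambda}$, where $\lambda=\kappa/(16nB)$. By induction, the total score $\Sigma_m$ satisfies $\E[\mathbf 1_{\mathcal E_m}e^{-\Sigma_m/B}]\le e^{-\lambda m}$. On $\mathcal E_m$ we have $\Sigma_m\le B$, so $\Pr[\mathcal E_m]\le e^{1-\lambda m}$. Adding the depleting case, the stage ends with a quote below $x$ with probability at most $e^{1-\lambda m}+12M/\kappa$.

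The guards are also a uniform sample. Scoring each by his number of high bids, the same argument gives the same bound on the probability that they have fewer than $M$. Altogether, $i$ is early with probability at most
\[
\frac2n+\frac{24M}{\kappa}+\sum_{a\ge0}\frac{2^{a+2}}{n}\cdot2e^{1-\lambda2^a}
\le\frac2n+\frac{24M}\kappa+\frac{16e}{n\lambda}=O(ML/k).\qedhere
\]
\end{proof}

Take a bid of original rank $r\le k-2M$ whose owner is not early, and let $r'=\max(r,\lceil k/2\rceil)\le k-2M$. Its adjusted value is at least $\beta_{r'}>\sigma_k$, and its adjusted rank is at most $r'$. So it wins. By Lemmas \ref{lem:gft} and \ref{lem:early}, the expected GFT is at least $(1-O(ML/k))(1-2M/k)\OPT$. This proves Theorem \ref{thm:ratio}(b). \qed

\subsection{Unit-TR}
We use only $k\ge3^M/2$, and may assume that $k$ exceeds a large absolute constant. Put $\rho=3\Delta+KM=O(M^3)$. Since $M=O(\log k)$, we have $\rho\le k/8$. Let $x=\beta_{k-\rho}$, and let $Y\le KM$ be the number of bids hidden at $x$. At most $KM$ bids are hidden at $\sigma_k$, so always $\tk\ge k-KM$.

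\paragraph{The hidden bids are low.}
Let $\mathcal A$ be the event $H(x)\le\beta_{\lceil k/2\rceil}$. At least $k/(5M)$ buyers have a bid with rank in $[k/2,3k/4]$. Each of them independently has a marked bid there with probability at least $\gamma2^{1-M}$. The expected number of such buyers is at least $k/(5M^62^M)\ge k^{1/3}$, because $2^M\le(2k)^{0.64}$. Only $K+1=O(\log k)$ of them are needed for $\mathcal A$. By Chernoff's bound, $\Pr[\mathcal A]\ge1-1/k$.

\paragraph{The margin lies deep in one cell.}
Let $\mathcal G$ be the event that no pool buyer has a bid with original rank in $[k-\rho,k+\rho]$. It fails with probability at most $(2\rho+1)\gamma=O(M^{-2})$. Every adjusted pool bid equals some original pool bid. So on $\mathcal G$ the bids in this range lie in a single cell $I$, and their ranks all decrease by $Y$. Hence
\[
k-Y\le\tk\le k,\qquad u_I<k-\rho,\qquad \bar u_I\ge k+\rho-Y .
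\]
(If there are fewer than $k+\rho$ bids, then $I$ is the lowest cell.) Call the outcome \emph{good} if $\mathcal G$ holds and $I$ is covered. Then $d\ge\rho-KM=3\Delta$, so $T=\tk$.

\paragraph{Few bids are hidden, and the cell is covered.}
Condition on $\mathcal G$, which only excludes a fixed set of buyers from the pool. For every other buyer with a bid above $x$, reveal whether his lowest such bid is marked. This determines $H(x)$ and the set $F$ of owners of hidden bids. The remaining coin tosses of the members of $F$ are independent and fair. So each member has at most 2 hidden bids in expectation, and $\E[Y\mid\mathcal G]\le2K$.

Moreover, independently for each $j\in F$, with probability at least $1/2$ the revealed bid is $c_j$. If $H=H(x)$ is finite, then $|F|=K$, and each such $j$ has $h\le\pi(H)\le c_j<H$. All but at most one of these buyers are therefore underwriters. Since $K/4\ge6M+1$, Hoeffding's inequality bounds the probability that $I$ is not covered by $e^{-K/8}$. So the probability that $\mathcal A$ holds and the outcome is not good is $O(M^{-2})+e^{-K/8}=O(M^{-2})$.

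\paragraph{Counting the lost deals.}
Put $Q=\tk-6M$ if the outcome is good, and $Q=\tk-\Delta$ otherwise. By \eqref{eq:safe}, \eqref{eq:quota} and \eqref{eq:deep}, all asks and adjusted bids of rank at most $Q$ win. Let $W$ be the set of original ranks $r\le Q$ whose bids are not hidden at $\beta_{Q+1}$. These bids have adjusted rank at most $Q$, so Lemma \ref{lem:gft} applies to $W$.

If the outcome is good, the bids hidden at $\beta_{Q+1}$ are those hidden at $x$, so $k-|W|\le2Y+6M$. Otherwise $k-|W|\le2KM+\Delta=O(M^3)$. Therefore
\[
\E\big[\mathbf 1_{\mathcal A}\,(k-|W|)\big]\le4K+6M+O(M^3)\cdot O(M^{-2})=O(M).
\]
Since $Q\ge k-\rho$, we have $\beta_{Q+1}<x$, and the bids hidden at $\beta_{Q+1}$ are below $H(x)$. So on $\mathcal A$ every rank $r\le k$ outside $W$ is at least $k/2$, and $g_r\le\OPT/r\le2\,\OPT/k$. The expected loss is thus at most $(1/k+O(M/k))\OPT$. This proves Theorem \ref{thm:ratio}(c). \qed

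\subsection{Strong budget balance}
To prove Corollary \ref{cor:sbb}, exclude a uniformly random trader, run the mechanism on the rest, and give him the surplus. His report is ignored and his gain is non-negative, so the variant is truthful, IR and SBB. There are at least $2k/M$ traders, so each efficient deal involves the excluded one with probability at most $M/k$. The remaining market therefore has an expected optimum of at least $(1-M/k)\OPT$. It has at least $k-M$ efficient deals, and $k\ge3^M$ implies $k-M\ge3^M/2$. The bounds above now give the claim. \qed

\subsection{The impossibility result}
To prove Theorem \ref{thm:negative}, let $k=nM$ and suppose the ratio is at least $1-1/(6n)$. Take $n$ buyers who value each of $M$ units at 1, and $n$ sellers who each hold $M$ units of cost 0.

Change one buyer's value per unit to $z\in(0,1]$. Let $Mq(z)$ be his expected quantity and $U(z)$ his expected gain. There are still $k$ efficient deals, and $\OPT=M(n-1+z)$. The expected GFT is at most $M(n-1+zq(z))$. Hence $z(1-q(z))\le1/6$. Truthfulness gives $U(z')\ge U(z)+(z'-z)Mq(z)$ for all $z,z'$, and IR gives $U\ge0$. So
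\[
U(1)\ge M\int_{1/6}^1\Big(1-\frac1{6z}\Big)dz=\frac{5-\ln6}{6}\,M>\frac M2 .
\]
The same computation applies to a seller whose cost per unit is changed to $1-z$. So in the original market the $2n$ traders gain more than $nM=\OPT$ in total, and the mechanism has an expected deficit. \qed

\section{Future Work}
The main open question is whether the loss $O(M/k)$ is attainable for all $k$. Unit-TR needs an exponentially large market because it finds its underwriters by guessing where their demand ends. The constants in both randomized mechanisms are large, and we have not tried to optimize them.

For deterministic mechanisms, the optimal loss lies between order $M/k$ and order $M^2/k$. It is also open whether a $1/k$ rate is compatible with SBB when traders who do not trade may not be paid.

\end{document}
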